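\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\poly}{\mathrm{poly}}

\title{Dynamic Diameter and Enclosing Ball against an Adaptive Adversary, without Centerpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banihashem et al.\ [NeurIPS'25] proved that the diameter and the minimum enclosing ball of a fully dynamic point set in $\R^d$ can be $2$-approximated with worst-case update time $O(d^5\log^{1.5}d\,\log^{1.5}(n/\delta))$, against an adversary that sees all past random bits. Here $n$ is the number of updates and $\delta$ is the failure probability. Their proof rests on an approximate centerpoint algorithm, and later improvements maintain a hierarchy of levels. We give an elementary proof that uses neither. For the diameter, each point stores one sampled quantile of its distances, and we report twice the largest stored value. For the enclosing ball, we try $2d+1$ centers: a trimmed mean and its shifts along the axes. The worst-case update times are $O(d\log(n/\delta))$ and $O(d^{2.5}\log n)$. The first algorithm works in any metric space, and the second is deterministic.
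\end{abstract}

\section{Introduction}

The diameter and the minimum enclosing ball (MEB) are two basic measures of the extent of a point set. We consider them for a set $P\subset\R^d$ that changes by insertions and deletions. The dimension may be large, so the update time should be polynomial in $d$ and polylogarithmic in the number of updates.

\paragraph{Adaptive adversary.}
The distance from any point of $P$ to its furthest neighbor estimates both quantities within a factor of two. If the updates are fixed in advance, a random point of $P$ can serve for a long time. An adversary who sees the random choices can delete that point at once, and then all distances must be recomputed.

\paragraph{Diameter and minimum enclosing ball.}
Banihashem et al.~\cite{BGG25} defeat this adversary by measuring distances from an approximate \emph{centerpoint}, which stays in the convex hull of $P$ through many deletions. The hard part is computing such a point in time polynomial in $d$. For this they invoke the algorithm of Har-Peled and Jones~\cite{HJ20}, which refines the iterated Radon point method of~\cite{CEM96}.

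Two recent papers obtain better approximation factors. Hajiaghayi and Monemizadeh~\cite{HM26} reach $\sqrt2$ for the diameter, using a chain of levels with a centerpoint in $\R^{d+1}$ at each. Giliberti, Hajiaghayi, and Monemizadeh~\cite{GHM26} reach $2/\sqrt e+\eps$ for the MEB deterministically. By Jung's theorem this also approximates the diameter within a factor below two, so it gives a second proof of the theorem of~\cite{BGG25}. That proof maintains logarithmically many levels, solves an optimization problem at each, coordinates their rebuilding, and combines them by an enclosure inequality. Table~\ref{tab} lists these results.

\begin{table}[h]
\centering\small
\begin{tabular}{@{}ccccc@{}}
\toprule
\textbf{Problem} & \textbf{Approximation} & \textbf{Update Time} & \textbf{Main Tool} & \textbf{Algorithm}\\
\midrule
Both & $2$ & $O(d^5\log^{1.5}d\,\log^{1.5}(n/\delta))$ & Centerpoint & \cite{BGG25}\\
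Diameter & $\sqrt2$ & $\poly(d,\log(n/\delta))$ & Chain of centerpoints & \cite{HM26}\\
MEB & $2/\sqrt e+\eps$ & $O(d\eps^{-3}\log n)$ & Optimized levels & \cite{GHM26}\\
\midrule
Diameter & $2$ & $O(d\log(n/\delta))$ & Sampled quantile & \textbf{This paper}\\
MEB & $2$ & $O(d^{2.5}\log n)$ & Trimmed mean & \textbf{This paper}\\
\bottomrule
\end{tabular}
\caption{Worst-case bounds against an adversary that sees past random bits.}
\label{tab}
\end{table}

\subsection{Our Contribution}

We give a short, self-contained proof of the main theorem of~\cite{BGG25}, their Theorem~1.1, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1)$, and let $P\subset\R^d$ undergo $n$ updates chosen by a randomness-adaptive adversary.
\begin{enumerate}
\item A randomized algorithm with worst-case update time $O(d\log(n/\delta))$ maintains a $2$-approximate diameter. With probability at least $1-\delta$, all its answers are correct.
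\item A deterministic algorithm with worst-case update time $O(d^{2.5}\log n)$ maintains the center and radius of a $2$-approximate minimum enclosing ball.
\end{enumerate}
In particular, both are maintained in worst-case time $O(d^5\log^{1.5}d\,\log^{1.5}(n/\delta))$ per update.
\end{theorem}

The contribution is the proof, as \cite{GHM26} already gives better guarantees in Euclidean space. Beyond textbook sorting, selection, and search trees, the only result we import is Hoeffding's inequality. The separate $k$-center theorem of~\cite{BGG25} is not our subject.

\paragraph{Overview of our techniques.}
As in~\cite{BGG25}, we summarize a snapshot $Q$ of the point set and use the summary until a small fraction of $Q$ is deleted. A centerpoint is a \emph{single} point that suits every future set. Neither problem needs that much.

For the diameter, \emph{each pair of points may use its own center}. Every point $p$ stores a radius such that the ball around $p$ holds more than half of $Q$, while more than a sixth of $Q$ lies at least that far away. Any two of these balls meet, which bounds the diameter from above. Some far point survives the deletions, which bounds it from below. A small sample finds such a radius, and seeing the sample afterwards does not help the adversary.

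For the enclosing ball, \emph{a short list of centers suffices}, since we can track the furthest point from each and report the best. We only need one of them to lie in the optimal ball. A trimmed mean of $Q$ can miss that ball only narrowly, and then a small shift along one axis moves it inside.

Several ingredients are borrowed. The intersection of majority balls is the metric median trick of Nemirovski and Yudin~\cite{NY83}, developed by Hsu and Sabato~\cite{HS16}. They select the smallest such radius to find a robust estimate, whereas we take the largest. Drawing fresh samples once a point is fixed, in order to find far points that survive, also appears in~\cite{HM26}. Trimming before averaging is standard in robust statistics and is used in~\cite{GHM26}. Our schedule is Overmars's global rebuilding~\cite{Ove83}, and \cite{BGG25} likewise rebuilds in the background.

\subsection{Preliminaries}

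We write $\dist(p,q)=\|p-q\|$, $B(c,R)$ for the closed ball of radius $R$ about $c$, and $e_1,\dots,e_d$ for the standard basis. Let $F(c,P)=\max_{p\in P}\dist(c,p)$. The MEB of $P$ has radius $r(P)=\min_{c\in\R^d}F(c,P)$. The set starts empty, and $P_t$ is its value after $t$ updates. The algorithms do not know $n$. We use a real RAM that draws a uniform array index in constant time. Logarithms in running times are taken to be at least $1$.

\begin{definition}[Dynamic $2$-Approximation against an Adaptive Adversary]
After each update that leaves $P$ nonempty, a diameter algorithm must report a number in $[\diam(P),2\,\diam(P)]$. An MEB algorithm must report a ball that contains $P$ and has radius at most $2r(P)$. A \emph{randomness-adaptive} adversary chooses each update knowing all random bits drawn so far, but no future ones.
\end{definition}

We use Hoeffding's inequality~\cite{Hoe63} in the following form. If $X$ is a sum of $s$ independent $0/1$ variables and $u>0$, then each of the events $X\ge\mathbb{E}X+u$ and $X\le\mathbb{E}X-u$ has probability at most $e^{-2u^2/s}$.

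\section{Robust summaries of a point set}

Throughout this section, $Q$ is a fixed snapshot of $N\ge1$ points. The current set $P$ has lost few points of $Q$, and it may have gained any number of new ones. The proofs of all lemmas are in Appendix~\ref{app:proofs}.

\subsection{Majority radii and the diameter}

\begin{definition}[Majority Radius]\label{def:radius}
A number $\rho$ is a \emph{majority radius} of a point $p$ with respect to $Q$ if
\begin{enumerate}
\item[(a)] more than $N/2$ points $q\in Q$ have $\dist(p,q)\le\rho$, and
\item[(b)] more than $N/6$ points $q\in Q$ have $\dist(p,q)\ge\rho$.
\end{enumerate}
\end{definition}

The definition does not mention $P$, so no update can invalidate a majority radius. The largest of these radii determines the diameter up to a factor of two.

\begin{restatable}{lemma}{lemDiam}\label{lem:diam}
Suppose that $|Q\setminus P|\le N/6$ and that each $p\in P$ has a majority radius $\rho(p)$ with respect to $Q$. Then $K=\max_{p\in P}\rho(p)$ satisfies $K\le\diam(P)\le2K$.
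\end{restatable}

The gap between the thresholds $1/2$ and $1/6$ leaves room for sampling error.

\begin{restatable}{lemma}{lemSample}\label{lem:sample}
Fix a point $p$ and an integer $\ell\ge1$. Draw $3\ell$ independent uniform points of $Q$, and let $\rho$ be the $\ell$-th largest of their distances from $p$. Then $\rho$ is a majority radius of $p$ with probability at least $1-2e^{-\ell/6}$.
\end{restatable}

\subsection{Anchors and the enclosing ball}

\begin{definition}[Anchors]\label{def:anchors}
Let $k=\lfloor N/(8d^{3/2})\rfloor$. For each coordinate, sort $Q$ by that coordinate, breaking ties arbitrarily, and mark the first $k$ and the last $k$ points. Let $I$ be the set of points that are never marked, so $|I|\ge N-2dk\ge3N/4$. Let $m$ be the mean of $I$, let $w$ be the longest side length of the axis-parallel bounding box of $I$, and put $\lambda=w/(2\sqrt d)$. The \emph{anchors} of $Q$ are $m$ and the points $m\pm\lambda e_j$ for $1\le j\le d$.
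\end{definition}

\begin{restatable}{lemma}{lemAnchor}\label{lem:anchor}
Every closed ball that misses at most $k$ points of $Q$ contains an anchor of $Q$.
\end{restatable}

If $|Q\setminus P|\le k$, the lemma applies to the MEB of $P$. A point of that ball is within $2r(P)$ of all of $P$, so we obtain the following.

\begin{corollary}\label{cor:ball}
If $|Q\setminus P|\le N/(8d^{3/2})$, then some anchor $a$ of $Q$ has $F(a,P)\le2r(P)$.
\end{corollary}

\section{Dynamic algorithms for diameter and enclosing ball}

Each summary gives a data structure tied to one snapshot $Q$, shown in Algorithms~\ref{alg:diam} and~\ref{alg:ball}. The stored values are kept in balanced search trees. A deletion removes the values of the deleted point and changes nothing else. In particular, the array of Algorithm~\ref{alg:diam} keeps all of $Q$. The counter $i$ starts at $0$ and is shared by all snapshots.

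\begin{algorithm}[H]
\caption{\textsc{DiameterStructure}, with tolerance $\eps=1/6$}\label{alg:diam}
\begin{algorithmic}[1]
\State \textsc{Prepare}$(Q)$: copy $Q$ into an array.
\State \textsc{Insert}$(p)$: increment $i$, and store the value $\rho(p)$ of Lemma~\ref{lem:sample} with $\ell=\lceil6\ln(4i^2/\delta)\rceil$.
\State \textsc{Query}: \Return twice the largest stored value.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{BallStructure}, with tolerance $\eps=1/(8d^{3/2})$}\label{alg:ball}
\begin{algorithmic}[1]
\State \textsc{Prepare}$(Q)$: compute $m$ and $\lambda$, and create an empty tree for each anchor.
\State \textsc{Insert}$(p)$: for each anchor $a$, store $\dist(a,p)$ in the tree of $a$.
\State \textsc{Query}: \Return $B(a,F(a,P))$ for an anchor $a$ that minimizes $F(a,P)$.
\end{algorithmic}
\end{algorithm}

One schedule keeps the snapshot recent for either structure. An \emph{active} structure answers queries while its successor is built from a lagging copy $P'$ of the point set. A \emph{round} begins when $P'=P$, takes this set as its snapshot $Q$, and does the following.
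\begin{enumerate}
\item It calls \textsc{Prepare}$(Q)$ for a new structure, and then inserts each point of $Q$ into it.
\item It takes waiting updates from a queue, oldest first, and applies each to the new structure and to $P'$.
\item As soon as the queue is empty, it makes the new structure active and ends.
\end{enumerate}
We cut \textsc{Prepare} into $|Q|$ equal pieces and call each piece a \emph{step}. Each initial insertion and each queued update is also one step. A round with $Q=\emptyset$ ends at once and leaves no active structure. We regard time $0$ as such a round.

\begin{algorithm}[H]
\caption{\textsc{Update}$(u)$, with speed $v=\lceil8/\eps\rceil+1$}\label{alg:update}
\begin{algorithmic}[1]
\State Apply $u$ to the active structure, if there is one.
\If{a round is in progress}
  \State Append $u$ to the queue.
\Else
  \State Apply $u$ to $P'$ and begin a round.
\EndIf
\State Run the round for $v$ steps, or until it ends.
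\State If $P\ne\emptyset$, report the answer of the active structure.
\end{algorithmic}
\end{algorithm}

The first lemma says that a structure is always replaced in time.

\begin{restatable}{lemma}{lemSchedule}\label{lem:schedule}
After every update that leaves $P$ nonempty, there is an active structure, it stores exactly $P$, and its snapshot $Q$ is nonempty and satisfies $|Q\setminus P|\le\eps|Q|$.
\end{restatable}

The approximation guarantee and the update time then follow.

\begin{restatable}{lemma}{lemCorrect}\label{lem:correct}
Against a randomness-adaptive adversary, every reported ball is correct, and with probability at least $1-\delta$ every reported diameter is correct.
\end{restatable}

\begin{restatable}{lemma}{lemTime}\label{lem:time}
For every outcome of the random choices, update $t$ takes $O(d\log(t/\delta))$ time for the diameter and $O(d^{2.5}\log t)$ time for the enclosing ball.
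\end{restatable}

The diameter analysis uses no geometry beyond the triangle inequality. It therefore holds in any fixed metric space whose points carry identifiers, with $O(\log(n/\delta))$ distance evaluations per update.

Lemmas~\ref{lem:correct} and~\ref{lem:time} together prove Theorem~\ref{thm:main}.

\appendix

\section{Further related work}

Against an oblivious adversary, Chan and Pathak~\cite{CP14} maintain a $1.22$-approximate MEB, and Indyk~\cite{Ind03} approximates the diameter arbitrarily well with update time polynomial in $n$. Giliberti and Hajiaghayi~\cite{GH26} treat oblivious streams in sublinear space. They use random $\eps$-nets for balls~\cite{HW87}. In that language, our anchors are an explicit weak net for balls that contain nearly all the points.

In general metrics, Grilnberger and Skarlatos~\cite{GS26} maintain a constant-factor $k$-center solution against an adaptive adversary. The adaptive lower bounds of Bateni et al.~\cite{BEF23} let the adversary choose the metric as distances are queried, so they do not apply to a fixed metric.

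\section{Missing Proofs}\label{app:proofs}

\subsection{Robust summaries}

\lemDiam*
\begin{proof}[Proof of Lemma~\ref{lem:diam}]
Let $p,p'\in P$. By (a), the balls $B(p,\rho(p))$ and $B(p',\rho(p'))$ each contain more than half of $Q$. They therefore share a point, which need not be in $P$, and so $\dist(p,p')\le\rho(p)+\rho(p')\le2K$.

By (b), more than $N/6$ points of $Q$ are at distance at least $\rho(p)$ from $p$. One of them is in $P$, so $\rho(p)\le\diam(P)$.
\end{proof}

\lemSample*
\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $x_1\ge\dots\ge x_N$ be the distances from $p$ to the points of $Q$. Put $\alpha=x_{\lceil N/2\rceil}$ and $\beta=x_{\lfloor N/6\rfloor+1}$. Condition (a) holds if $\rho\ge\alpha$, and condition (b) holds if $\rho\le\beta$.

If $\rho<\alpha$, then fewer than $\ell$ sampled distances are at least $\alpha$, although the expected number is at least $3\ell/2$. If $\rho>\beta$, then at least $\ell$ sampled distances exceed $\beta$, although the expected number is at most $\ell/2$. By Hoeffding's inequality with $s=3\ell$ and $u=\ell/2$, each of these events has probability at most $e^{-\ell/6}$.
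\end{proof}

\lemAnchor*
\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
Let $B=B(z,R)$ be such a ball, and put $x=\dist(m,z)$. If $x\le R$, then $m\in B$. So assume that $x>R$.

\emph{The ball is not small.} Take a coordinate in which $I$ has width $w$. In the order for that coordinate, $B$ contains one of the first $k+1$ points and one of the last $k+1$ points. All of $I$ lies weakly between these two, so $w\le2R$. Hence $\lambda\le R/\sqrt d\le x/\sqrt d$.

\emph{The mean is nearly inside.} We have $\diam(I)\le\sqrt d\,w$, and $B$ meets $I$ because $|I|>k$. So at most $k$ points of $I$ are farther than $R$ from $z$, and none is farther than $R+\sqrt d\,w$. Since $k/|I|\le1/(4d^{3/2})$,
\[
x\le\frac1{|I|}\sum_{q\in I}\dist(q,z)\le R+\frac{k}{|I|}\sqrt d\,w\le R+\frac{w}{4d}=R+\frac{\lambda}{2\sqrt d}.
\]

\emph{One shift closes the gap.} Some $e\in\{\pm e_1,\dots,\pm e_d\}$ has $\langle z-m,e\rangle\ge x/\sqrt d$. For this $e$,
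\[
\|m+\lambda e-z\|^2\le x^2-\frac{2\lambda x}{\sqrt d}+\lambda^2\le x^2-\frac{\lambda x}{\sqrt d}\le\Bigl(x-\frac{\lambda}{2\sqrt d}\Bigr)^2\le R^2.
\]
The second inequality uses $\lambda\le x/\sqrt d$, and the last uses $0\le x-\lambda/(2\sqrt d)\le R$. Thus the anchor $m+\lambda e$ lies in $B$.
\end{proof}

\subsection{Dynamic algorithms}

\lemSchedule*
\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
A round ends with an empty queue. At that moment the new structure and $P'$ both hold $P$, and the structure then receives every update for as long as it is active.

Consider a round that begins at time $t$, with $N=|P_t|$, and has not ended before time $t+L$. At times $t,\dots,t+L-1$ it performed $vL$ steps. Of these, at most $2N$ built the structure and at most $L$ handled queued updates. Hence
\begin{equation}\label{eq:length}
L\le\frac{2N}{v-1}\le\frac{\eps N}{4}.
\end{equation}
Now let $t+L$ be the time at which the round ends. The next round begins at time $t+L+1$ with $N'\le N+L+1$ points. Say it ends at time $t+L+1+L'$. The structure built on $Q=P_t$ then answers only at times $t+L,\dots,t+L+L'$.

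If $N\ge1$, then $N'\le3N$. Applying \eqref{eq:length} to both rounds gives $L+L'\le\eps N/4+3\eps N/4=\eps N$, and this bounds $|Q\setminus P|$ at all those times. If $N=0$, then $L=0$ and $N'=1$, so $L'=0$ by \eqref{eq:length}. Thus an active structure is absent only when $P$ is empty.
\end{proof}

\lemCorrect*
\begin{proof}[Proof of Lemma~\ref{lem:correct}]
The reported ball $B(a,F(a,P))$ contains $P$. Its radius is at most $2r(P)$ by Lemma~\ref{lem:schedule} and Corollary~\ref{cor:ball}.

For the diameter, consider the $i$-th call to \textsc{Insert}, if it occurs, and condition on everything before it. This fixes $p$ and $Q$, while the samples of the call are fresh. By Lemma~\ref{lem:sample}, the stored value fails to be a majority radius with probability at most $2e^{-\ell/6}\le\delta/(2i^2)$. Since $\sum_{i\ge1}\delta/(2i^2)<\delta$, with probability at least $1-\delta$ every value ever stored is a majority radius with respect to its snapshot. On this event, Lemmas~\ref{lem:schedule} and~\ref{lem:diam} show that every answer $2K$ lies in $[\diam(P),2\,\diam(P)]$.
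\end{proof}

\lemTime*
\begin{proof}[Proof of Lemma~\ref{lem:time}]
An update costs $O(1/\eps)$ steps and one query. At time $t$, every set involved has at most $t$ points. We keep $P'$, and the points of each structure, in lexicographically ordered search trees, with pointers from each point to its stored values. Locating a point thus takes $O(d\log t)$ time.

For the diameter, $\eps$ is constant, so $i=O(t)$ and $\ell=O(\log(t/\delta))$. \textsc{Prepare} takes $O(d|Q|)$ time. An insertion computes $3\ell$ distances, runs linear-time selection, and updates one tree of values. Hence every step and query takes $O(d\log(t/\delta))$ time.

For the ball, \textsc{Prepare} sorts $Q$ once per coordinate, in $O(d|Q|\log t)$ total time. The $2d+1$ distances of a point $p$ take $O(d)$ time in total, because
\[
\|p-(m\pm\lambda e_j)\|^2=\|p-m\|^2\mp2\lambda(p_j-m_j)+\lambda^2.
\]
An insertion, deletion, or query accesses $2d+1$ trees of values. Hence every step and query takes $O(d\log t)$ time, and $1/\eps=8d^{3/2}$ gives the bound.
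\end{proof}

\end{document}
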